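\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}

\title[SIRS on star graphs]{A short proof of the optimal bound for survival time\\ of the SIRS process on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the SIRS process on a star with $n$ leaves, with infection rate $\la$, recovery rate $1$ and deimmunization rate $\alpha$. Lam, Nguyen and Yang determined the order of its expected survival time. Their lower bound requires a long analysis of consecutive short infections of the root.

We give a short, elementary proof of their theorem. Counting entries into and exits from three families of sets yields linear relations between expected occupation times, and both bounds follow from the resulting first-order recursion. The argument shows that the expected survival time has order $(p^2n)^\alpha+\log(2+pn)$, where $p=\la/(1+\la)$, uniformly over all $n\ge1$ and $\la>0$. It applies simultaneously to the variant in which only the root acquires immunity.
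\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the order of the survival time of the SIRS process on a star directly from the balance equations of the underlying Markov chain.

In the SIRS process on a graph, every vertex is susceptible ($S$), infected ($I$) or immune ($R$), and the following transitions occur independently.
\begin{itemize}
\item A susceptible vertex becomes infected at rate $\la$ times its number of infected neighbors.
\item An infected vertex recovers and becomes immune at rate $1$.
\item An immune vertex becomes susceptible at rate $\alpha$.
\end{itemize}
The \emph{survival time} is the first time at which no vertex is infected. We write $X$ for this process on the star with $n$ leaves, started with the root infected and all leaves susceptible, and $\tau_X$ for its survival time.

Stars describe the neighborhoods of high-degree vertices, and estimates on them enter recent work on the SIRS process on larger networks \cite{GKK,LN}. Ferreira, Sander and Pastor-Satorras \cite{FSP} predicted the time scale $(\la^2n)^\alpha$ on heuristic grounds. Friedrich, G\"obel, Klodt, Krejca and Pappik \cite{FGKKP} proved that $\E\tau_X=O(n^\alpha\log n)$. The exact order was found by Lam, Nguyen and Yang \cite{LNY}. Independently, G\"obel, Klodt, Krejca and Pappik \cite{GKKP} found it up to subpolynomial factors.

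\begin{theorem}[{\cite[Theorem 1.3]{LNY}}]\label{thm:LNY}
For each $\alpha>0$ there are $C_0,C_1,C_2,N>0$, depending on $\alpha$ alone, with the following property. Let $n\ge N$. If $\la\ge C_0/\sqrt n$, then
\[
C_1\left(\frac{(\la^2n)^\alpha}{(\la+1)^{2\alpha}}+\log n\right)\le \E\tau_X\le C_2\left(\frac{(\la^2n)^\alpha}{(\la+1)^{2\alpha}}+\log n\right).
\]
If $\la<C_0/\sqrt n$, then $C_1\max\{\log(\la n),1\}\le\E\tau_X\le C_2\log n$.
\end{theorem}

We prove the following slightly stronger statement. Throughout, $p:=\la/(1+\la)$, so that
\begin{equation}\label{eq:p}
\tfrac12\min\{\la,1\}\le p\le\min\{\la,1\}.
\end{equation}

\begin{theorem}\label{thm:X}
For each $\alpha>0$ there are $c,C>0$, depending on $\alpha$ alone, such that for all $n\ge1$ and $\la>0$,
\[
c\left((p^2n)^\alpha+\log(2+pn)\right)\le\E\tau_X\le C\left((p^2n)^\alpha+\log(2+pn)\right).
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:X} implies Theorem \ref{thm:LNY} with $C_0=1$ and $N=2$. If $\la\ge1/\sqrt n$, then \eqref{eq:p} gives $\sqrt n/2\le pn\le n$, so $\log(2+pn)$ has order $\log n$. If $\la<1/\sqrt n$, then $p^2n<1$ and $\la/2\le p\le\la$. In this case $\E\tau_X$ has order $\max\{\log(\la n),1\}$, which is $O(\log n)$. Thus the lower bound in the second part of Theorem \ref{thm:LNY} is the true order.
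\end{remark}

Let $Y$ be the variant of $X$ in which a leaf becomes susceptible as soon as it recovers, while the root behaves as before. The bounds of Theorem \ref{thm:LNY} are extended to its survival time $\tau_Y$ in \cite[Theorem 1.5]{LNY}. Our proof covers this result as well.

\begin{theorem}\label{thm:Y}
Theorem \ref{thm:X} holds with $\tau_Y$ in place of $\tau_X$.
\end{theorem}

Section \ref{sec:prelim} derives the balance equations. Section \ref{sec:upper} proves the upper bounds and Section \ref{sec:lower} the lower bounds. No result from the papers cited above is used.

\subsection{High-level proof sketch}

The proof in \cite{LNY} follows the process round by round, where a round runs from one infection of the root to the next. The difficulty is that several short infections of the root in a row can deplete the infected leaves. That paper first controls such runs with a loss in the exponent, and then removes the loss by an induction involving an auxiliary process.

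We work instead with totals over the whole life of the process. Let $a_k$ be the expected number of times that the root loses immunity while fewer than $k$ leaves are infected. Let $i_j$ be the expected time spent with the root infected and exactly $j$ leaves infected. Equating entries and exits for a suitable set of states gives the exact identity
\[
a_{k+1}=\Big(1+\frac\alpha k\Big)a_k-\frac\alpha k\sum_{j<k}i_j .
\]
Without the last term, $a_k$ would grow like $k^\alpha$. It is of order $1$ when $k$ is of order $1/p$, and it is comparable to the expected number of rounds when $k$ is a large multiple of $pn$. This explains the ratio $(pn/p^{-1})^\alpha=(p^2n)^\alpha$.

For the upper bound we discard the last term. For the lower bound we use that an infected root creates new infections at rate at least of order $pn$, while fewer than $k$ infected leaves recover at total rate less than $k$. Upward and downward jumps are equal in number, so the last term is only an $O(1/(pn))$ fraction of $a_{k+1}$. Over $O(pn)$ steps this costs a constant factor. Short infections of the root need no separate treatment.

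Balancing the flow across a cut is a classical device; see \cite[Chapter 1]{Kelly}. For the SIS process on a star, balance equations for the state of the root and the number of infected leaves were studied by Cator and Van Mieghem \cite{CVM}. Products of the factors $1+\alpha/k$, or the equivalent ratios of Gamma functions, already occur in \cite{GKKP,LNY}. The step of showing that a positive fraction of the leaves is not immune also appears in \cite{LNY}. Our contribution is to apply the balance equations to occupation times up to extinction, and to bound the error term in the recursion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $f\lesssim g$, or $g\gtrsim f$, if $f\le Cg$ for a constant $C$ depending on $\alpha$ alone, and $f\approx g$ if both $f\lesssim g$ and $g\lesssim f$. A sum over $j<k$ or $j\le k$ starts at $j=0$. The processes $X$ and $Y$ are treated together, and $\tau$ stands for either survival time.

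\subsection{The process on a star}
Let $Z_t\in\{S,I,R\}$ be the state of the root, $K_t$ the number of infected leaves, and $M_t\ge K_t$ the number of non-immune leaves. Then $(Z,K,M)$ is a finite Markov chain started at $(I,0,n)$, with these transitions.
\begin{itemize}
\item $Z$ moves from $I$ to $R$ at rate $1$, from $R$ to $S$ at rate $\alpha$, and from $S$ to $I$ at rate $\la K$.
\item If $Z=I$, then $K$ increases by one at rate $\la(M-K)$.
\item $K$ decreases by one at rate $K$. In $X$, the value of $M$ decreases by one at the same moment.
\item In $X$, the value of $M$ increases by one at rate $\alpha(n-M)$. In $Y$, we have $M\equiv n$.
\end{itemize}

We stop the chain at the first time $\sigma$ at which $(Z,K)=(S,0)$. This set of states can be reached from every state, so $\E\sigma<\infty$. From now on, all durations and jump counts refer to the interval $[0,\sigma]$.

For $k\ge0$, let $i_k$, $r_k$ and $s_k$ be the expected times during which $(Z,K)$ equals $(I,k)$, $(R,k)$ and $(S,k)$, respectively. They vanish for $k>n$, and $s_0=0$. Put
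\[
g_k:=i_k+r_k+s_k,\qquad \Phi:=\sum_{k\ge0}i_k .
\]
No vertex is infected after time $\tau$, and $\tau\le\sigma$. Hence
\begin{equation}\label{eq:tau}
\max\Big\{\Phi,\ \sum_{k\ge1}g_k\Big\}\le\E\tau\le\E\sigma=\sum_{k\ge0}g_k .
\end{equation}

\subsection{Probabilistic tools}
We need two facts about the stopped chain.
\begin{itemize}
\item The expected number of jumps from a state $x$ to a state $y$ is the rate $q(x,y)$ times the expected time spent at $x$. Indeed, if $x$ has total jump rate $q(x)$ and is visited $v$ times on average before $\sigma$, then the expected time is $v/q(x)$ and the expected number of jumps is $vq(x,y)/q(x)$.
\item On every path, the number of entries into a set $W$ minus the number of exits from $W$ equals $1_W(\text{final state})-1_W(\text{initial state})$.
\end{itemize}
We also use the estimate
\begin{equation}\label{eq:prod}
\prod_{j=h}^{k-1}\Big(1+\frac\alpha j\Big)\approx\Big(\frac kh\Big)^\alpha\qquad(1\le h\le k),
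\end{equation}
which follows by summing $|\log(1+\alpha/j)-\alpha\log(1+1/j)|\lesssim j^{-2}$.

\subsection{Balance equations}
For $k\ge1$, let $u_k$ be the expected number of jumps of $K$ from $k-1$ to $k$, and define
\[
a_k:=\alpha\sum_{j<k}r_j,\qquad b_k:=1+\la\sum_{j<k}js_j .
\]

\begin{lemma}\label{lm:balance}
For every $k\ge1$,
\begin{align}
a_k&=\sum_{j<k}i_j+kr_k,\label{eq:R}\\
b_k&=a_k+ks_k,\label{eq:S}\\
u_k&=kg_k.\label{eq:K}
\end{align}
\end{lemma}

\begin{proof}
The chain starts and ends outside $\{Z=R,\ K<k\}$. It enters this set when the root recovers while $K<k$, or when a leaf recovers while $(Z,K)=(R,k)$. The expected number of entries is therefore $\sum_{j<k}i_j+kr_k$. It exits when the root loses immunity, which happens $a_k$ times on average. This gives \eqref{eq:R}.

The chain starts outside $\{Z=S,\ K<k\}$ and ends inside it. It enters when the root loses immunity while $K<k$, or when a leaf recovers while $(Z,K)=(S,k)$. This happens $a_k+ks_k$ times on average. It exits when the root is reinfected, which happens $\la\sum_{j<k}js_j$ times on average. This gives \eqref{eq:S}.

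Finally, the chain starts and ends inside $\{K<k\}$. The expected number of exits is $u_k$ and that of entries is $kg_k$. This gives \eqref{eq:K}.
\end{proof}

Both $(a_k)$ and $(b_k)$ are nondecreasing, and the lemma shows that
\begin{equation}\label{eq:end}
a_k=b_k=\Phi\qquad(k>n).
\end{equation}
In particular $\Phi\ge b_1=1$. Substituting \eqref{eq:R} into $a_{k+1}=a_k+\alpha r_k$, and \eqref{eq:S} into $b_{k+1}=b_k+\la ks_k$, we obtain for $k\ge1$
\begin{align}
a_{k+1}&=\Big(1+\frac\alpha k\Big)a_k-\frac\alpha k\sum_{j<k}i_j,\label{eq:reca}\\
b_{k+1}&=(1+\la)b_k-\la a_k.\label{eq:recb}
\end{align}

\section{Proof of the upper bounds in Theorems \ref{thm:X} and \ref{thm:Y}}\label{sec:upper}

\subsection{General strategy}
By \eqref{eq:end}, $\sum_kr_k=\Phi/\alpha$, so
\begin{equation}\label{eq:sigma}
\E\sigma=\Big(1+\frac1\alpha\Big)\Phi+\sum_{k\ge1}s_k .
\end{equation}
We bound the two terms separately. In both cases, small values of $K$ are handled by dropping the negative terms from the recursions.

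\begin{lemma}\label{lm:growth}
Let $h:=\lceil1/\la\rceil$. Then $b_k\le e$ for $1\le k\le h$, and $a_k\lesssim(1+pk)^\alpha$ for all $k\ge1$.
\end{lemma}

\begin{proof}
For $k\le h$, equations \eqref{eq:S} and \eqref{eq:recb} give $a_k\le b_k\le(1+\la)^{k-1}\le e$. For $k>h$, equations \eqref{eq:reca} and \eqref{eq:prod} give $a_k\lesssim(k/h)^\alpha a_h$. It remains to note that $1/h\le\min\{\la,1\}\le2p$.
\end{proof}

Large values of $K$ are handled by a first moment bound. Leaves become infected only while $Z=I$, and then at total rate at most $\la n$. Summing \eqref{eq:K} therefore gives
\begin{equation}\label{eq:moment}
\sum_{k\ge1}kg_k=\sum_{k\ge1}u_k\le\la n\Phi .
\end{equation}

\subsection{Proof of the upper bounds}
Take $k:=\min\{n+1,\lceil2\alpha\la n\rceil\}$, so that $k\lesssim1+pn$ by \eqref{eq:p}. The difference $\Phi-a_k=\alpha\sum_{j\ge k}r_j$ vanishes if $k=n+1$. Otherwise \eqref{eq:moment} bounds it by $\alpha\la n\Phi/k\le\Phi/2$. In both cases Lemma \ref{lm:growth} yields
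\[
\Phi\le2a_k\lesssim1+(p^2n)^\alpha .
\]

Next let $x:=\min\{1/\la,\la n\}$, and note that $x\le n\min\{\la,1\}\le2pn$. The sum $\sum_kks_k$ equals $(\Phi-1)/\la$ by \eqref{eq:end}, and it is at most $\la n\Phi$ by \eqref{eq:moment}. Hence it is at most $x\Phi$, which gives $\sum_{k>x}s_k\le\Phi$. For $1\le k\le x$, we have $ks_k\le b_k\le e$ by \eqref{eq:S} and Lemma \ref{lm:growth}. Therefore
\[
\sum_{k\ge1}s_k\le\Phi+e\sum_{1\le k\le x}\frac1k\lesssim\Phi+\log(2+pn).
\]
Inserting these estimates into \eqref{eq:sigma}, we conclude that
\begin{equation}\label{eq:upper}
\E\tau\le\E\sigma\lesssim(p^2n)^\alpha+\log(2+pn).
\end{equation}
This proves the upper bounds. \qed

\section{Proof of the lower bounds in Theorems \ref{thm:X} and \ref{thm:Y}}\label{sec:lower}

\subsection{General strategy}
Set
\[
\delta:=\frac{\alpha}{3(\alpha+2)},\qquad \ell:=\Big\lceil\frac{2\alpha}p\Big\rceil\le\frac{1+2\alpha}p .
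\]
The following lemma controls the negative term in \eqref{eq:reca}.

\begin{lemma}\label{lm:key}
If $\ell\le k\le\delta n$, then
\[
\sum_{j<k}i_j\lesssim\frac{k}{pn}\,a_{k+1}.
\]
\end{lemma}

We prove it by summing \eqref{eq:K} over the first $k$ levels. For this we need to bound the time during which most leaves are immune, and the time during which the root is susceptible.

\subsection{Two auxiliary estimates}

\begin{lemma}\label{lm:immune}
The expected time $D$ during which $M\le2\delta n$ satisfies $D\lesssim1/n$.
\end{lemma}

\begin{proof}
For $Y$ we have $D=0$. For $X$, let $m_j$ be the expected time during which $M=j$. For $1\le j\le n$, the chain starts outside $\{M<j\}$, so it exits this set at most as often as it enters it. Since $K\le M$, this gives
\[
\alpha(n-j+1)m_{j-1}\le jm_j .
\]
If $j\le3\delta n$, then $2j\le\alpha(n-j)$, and so $m_{j-1}\le m_j/2$. With $H:=\lfloor3\delta n\rfloor$, it follows that $m_j\le2^{j-H}\E\sigma$ for $0\le j\le H$. Summing over $j\le2\delta n$ gives $D\le2^{2-\delta n}\E\sigma$. Finally, $\E\sigma\lesssim n^\alpha$ by \eqref{eq:upper}.
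\end{proof}

\begin{lemma}\label{lm:ab}
If $k\ge\ell$, then $b_k\le2a_k$. In particular, $a_k\ge1/2$.
\end{lemma}

\begin{proof}
For $k>n$ this follows from \eqref{eq:end}. We proceed by downward induction on $k\ge\ell$. By \eqref{eq:recb}, the claim for $k+1$, and \eqref{eq:reca},
\[
b_k=pa_k+(1-p)b_{k+1}\le pa_k+2(1-p)\Big(1+\frac\alpha k\Big)a_k\le\Big(2-p+\frac{2\alpha}k\Big)a_k\le2a_k .
\]
The last assertion holds because $b_k\ge1$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:key}}
The expected time spent in $\{Z=I,\ K<k,\ M>2\delta n\}$ is at least $\sum_{j<k}i_j-D$. In these states $M-K\ge\delta n$, so $K$ increases at rate at least $\la\delta n\ge\delta pn$. Hence, by \eqref{eq:K},
\begin{equation}\label{eq:flow}
\delta pn\Big(\sum_{j<k}i_j-D\Big)\le\sum_{j=1}^ku_j\le k\sum_{j\le k}i_j+k\sum_{j\le k}r_j+\sum_{j\le k}js_j .
\end{equation}
We have $\sum_{j\le k}i_j\le a_{k+1}$ by \eqref{eq:R}, and $\sum_{j\le k}r_j=a_{k+1}/\alpha$ by definition. By Lemma \ref{lm:ab} and $k\ge2\alpha/p$,
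\[
\sum_{j\le k}js_j\le\frac{b_{k+1}}\la\le\frac{2a_{k+1}}p\le\frac k\alpha\,a_{k+1}.
\]
So the right side of \eqref{eq:flow} is at most $(1+2/\alpha)ka_{k+1}$. Lemmas \ref{lm:immune} and \ref{lm:ab} also give $D\lesssim1/n\le2ka_{k+1}/(pn)$. Dividing \eqref{eq:flow} by $\delta pn$ and adding $D$ proves the lemma. \qed

\subsection{Proof of the lower bounds}
It suffices to bound $\E\tau$ from below by a constant multiple of each of the two terms.

\medskip
\noindent\textbf{The polynomial term.}
Let $L:=\lceil\delta pn\rceil$. If $L\le\ell$, then $p^2n\lesssim1$, and $\E\tau\ge\Phi\ge1$ is enough. Suppose that $L>\ell$. For $\ell\le k<L$, equation \eqref{eq:reca} and Lemma \ref{lm:key} give, for some $C=C(\alpha)$,
\[
\Big(1+\frac\alpha k\Big)a_k=a_{k+1}+\frac\alpha k\sum_{j<k}i_j\le\Big(1+\frac C{pn}\Big)a_{k+1}.
\]
There are fewer than $pn$ such values of $k$. Multiplying these inequalities, and using \eqref{eq:tau}, \eqref{eq:prod} and $a_\ell\ge1/2$, we get
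\[
\E\tau\ge\Phi\ge a_L\ge e^{-C}a_\ell\prod_{k=\ell}^{L-1}\Big(1+\frac\alpha k\Big)\gtrsim\Big(\frac L\ell\Big)^\alpha\gtrsim(p^2n)^\alpha .
\]

\medskip
\noindent\textbf{The logarithmic term.}
Let $d:=\lfloor\sqrt{pn}/2\rfloor\le n/2$. In the state $(I,j,n)$ with $j<d$, a new leaf is infected at rate $\la(n-j)\ge pn/2$, and all other transitions have total rate $j+1\le d$. By a union bound, the first $d$ jumps are all infections of leaves with probability at least $1-2d^2/(pn)\ge1/2$. Thus $u_k\ge1/2$ for $1\le k\le d$, and \eqref{eq:tau} and \eqref{eq:K} give
\[
\E\tau\ge\sum_{k=1}^d\frac{u_k}k\ge\frac12\log(d+1)\ge\frac14\log\frac{pn}4 .
\]
Since also $\E\tau\ge1$, we obtain $\E\tau\gtrsim\log(2+pn)$. This completes the proof of Theorems \ref{thm:X} and \ref{thm:Y}, and hence of Theorem \ref{thm:LNY}. \qed

\end{document}
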